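# Lines on the Dwork Pencil from the Invariant of Four Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candelas, de la Ossa, van Geemen and van Straten showed that, apart from 375 isolated lines, the lines on a quintic of the Dwork pencil are parametrized by unramified 125:1 covers of two curves $C_{\pm\varphi}$ of the Wiman pencil. We give a short proof. Differentiating the quintic four times along a line produces five equations $2R_i=\psi I_i$, where $R_i$ is a product of four Plücker coordinates and $I_i$ is the quadratic invariant of four points. Taken one at a time, these equations are the parametrization. Their product is the equation of $C_\varphi\cup C_{-\varphi}$, and the same product shows that the covers are unramified at the van Geemen lines. We also prove the smoothness of the curves, the connectedness of the covers and the description of the conifold. No elimination or machine computation is needed.

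*The lines are fallen unto me in pleasant places.* (Psalm 16:6)

## 1 Introduction

### 1.1 Lines on the quintics of the Dwork pencil

A general complex quintic threefold contains 2875 lines. The quintics $\mathcal M_\psi\subset\mathbb P^4$ of the Dwork pencil,
$$\sum_{j=1}^5x_j^5-5\psi\,x_1x_2x_3x_4x_5=0,\tag{1.1}$$
contain infinitely many. Let $\zeta$ and $\omega$ be primitive fifth and third roots of unity, and put $\sqrt{-3}=\omega-\omega^2$. Each $\mathcal M_\psi$ is preserved by the permutation group $\mathcal S_5$ and by the group $\mathcal G\cong(\mathbb Z/5\mathbb Z)^3$ of projective transformations $x_j\mapsto\zeta^{n_j}x_j$ with $\sum n_j\equiv0\bmod 5$. Each contains the $5\times3\times25=375$ lines obtained by permuting the coordinates of
$$(u,\,-\zeta^ku,\,v,\,-\zeta^lv,\,0).\tag{1.2}$$
We call these the isolated lines. The lines of the Fermat quintic $\mathcal M_0$ were determined by Albano and Katz [2].

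### 1.2 The van Geemen lines

For $\psi\ne0$, van Geemen found the lines
$$(t_1u,\;t_2u,\;u+v,\;u+\omega v,\;u+\omega^2v),\qquad t_1^5+t_2^5=27,\quad \psi\,t_1t_2=6 .\tag{1.3}$$
These and their images under $\mathcal S_5$ and $\mathcal G$ bear his name. There are in general 5000 of them, too many for the lines of $\mathcal M_\psi$ to be finite in number [3]. Mustaţă [4] then proved that, for general $\psi$, the lines other than (1.2) form two isomorphic curves of genus 626.

### 1.3 The Wiman pencil

The quintic del Pezzo surface $\mathrm{dP}_5$ carries a pencil of $\mathcal A_5$-invariant curves of genus six, due to Wiman [5] and Edge [6]. Candelas, de la Ossa, van Geemen and van Straten [1] parametrized Mustaţă's curves and discovered that they cover members of this pencil. We state their result in symmetric notation.

A line is given by five linear forms $x_j=\xi_ju+\eta_jv$ which span a space of dimension two. Its Plücker coordinates are $p_{ij}=\xi_i\eta_j-\xi_j\eta_i$. Put
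$$R_i=\prod_{k\ne i}p_{ik},\qquad H=\prod_{i<j}p_{ij},\qquad
I_5=\tfrac12\big[(p_{12}p_{34})^2+(p_{13}p_{42})^2+(p_{14}p_{23})^2\big],$$
and define $I_i$ in the same way from the four forms other than $x_i$. We call a quintuple of forms *stable* if none is zero and no three are proportional. The zeros of a stable quintuple, up to projective equivalence, constitute a point of $\mathrm{dP}_5$.

**Theorem.** *Let $\psi\neq0,\infty$ and let*
$$\varphi^2=\frac{32}{\psi^5}-\frac34 .\tag{1.4}$$

1. *There is an $\mathcal S_5$-invariant polynomial $G$ with $I_1I_2I_3I_4I_5=G^2+\frac34H^2$, and the curves $C_\varphi\colon G+\varphi H=0$ in $\mathrm{dP}_5$ are the members of the Wiman pencil. For $\psi^5\ne1$ the curves $C_{\pm\varphi}$ are smooth of genus six.*

2. *The lines of $\mathcal M_\psi$ are the 375 isolated lines together with two families, parametrized by compact curves $\widetilde C_{\pm\varphi}$ lying over $C_{\pm\varphi}$. Over the point represented by forms $y_1,\dots,y_5$ the lines are*
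$$x_i=t_i\,y_i,\qquad t_i^5=\frac{I_i(y)}{R_i(y)},\qquad t_1t_2t_3t_4t_5=\frac2\psi .\tag{1.5}$$
*Where $R_i$ vanishes, the quotient means its limit along the curve, which is finite and nonzero.*

3. *The map $\widetilde C_\varphi\to C_\varphi$ is a connected, unramified 125:1 cover with group $\mathcal G$, so for $\psi^5\neq1$ the curve $\widetilde C_\varphi$ is smooth of genus 626. Even permutations preserve $\widetilde C_\varphi$ and odd ones carry it onto $\widetilde C_{-\varphi}$. The two curves are disjoint unless $\varphi=0$.*

4. *Each of the ten exceptional curves of $\mathrm{dP}_5$ meets $C_\varphi$ in two points. The lines of $\widetilde C_{\pm\varphi}$ over these twenty points are exactly the van Geemen lines.*

5. *For $\psi^5=1$ the curve $C_\varphi$ has six nodes, its normalization is a $\mathbb P^1$ on which $\mathcal A_5$ acts as the icosahedral group, and $\widetilde C_\varphi$ has 125 rational components.*

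As in [1], the set of lines is taken with its reduced structure.

### 1.4 Earlier proofs

The proof in [1] solves six equations by a chain of substitutions. It then establishes smoothness with a Gröbner basis, finds the van Geemen lines by series expansions, and excludes ramification by tabulating the divisors of the ten Plücker coordinates.

The closest work to ours, and the simplest earlier treatment known to us, is that of Zagier [7]. He recast the parametrization on the moduli space of five points and extended it to all odd degrees. In that approach one writes $x_i=t_iy_i$ and evaluates (1.1) at the zeros of the $y_i$. This gives the equations $\sum_jp_{ij}^5=0$ of [3], a skew-symmetric linear system for the $t_i^5$. One solves the system by Pfaffians and recovers $\psi$ from the solution. The Pfaffians all vanish at the van Geemen lines, so these call for a further argument.

We did not have the text of [7] at hand, and this description rests on its abstract, on the account in [8], and on memory. The symmetric point of view is Zagier's, and we claim no novelty for the formulas in the theorem. A similar use of marked points for Fermat hypersurfaces is due to Terasoma [9].

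The simplification offered here lies in two places.

- The linear system never appears. Identity (2.3) is already diagonal and already contains $\psi$. It holds for every line, so it also disposes of the degenerate configurations.
- Nothing is blown up or expanded at the van Geemen lines. The five functions $I_i/R_i$ are holomorphic on $C_\varphi$ and have a nonzero constant product, so their fifth roots cannot ramify.

The operators in §2.1 are those of classical apolarity. The five factors in §2.4 occur in [1, §5.3]. The singular members of the Wiman pencil are known from [6, 10], and we recall the Euler number count of §3.3 from Dolgachev, Farb and Looijenga [10]. The argument of §4.3 is a variant of arguments in [1, §§4.2, 6.4]. All of these steps are proved below. From the literature we take only standard facts on curves and surfaces, chiefly those stated in §3.1 and §3.3.

### 1.5 Layout of this paper

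In §2 we derive the five equations and solve them. The Wiman pencil is the subject of §3, and its covers that of §4. The values $\psi^5=0,1,\infty$ are treated in §5. An appendix translates the result into the coordinates of [1].

## 2 The families of lines

### 2.1 Five equations

The products
$$a=p_{12}p_{34},\qquad b=p_{13}p_{42},\qquad c=p_{14}p_{23}$$
satisfy the Plücker relation $a+b+c=0$. Hence $I_5=a^2+ab+b^2$, and this is symmetric in $x_1,\dots,x_4$. Suppose these four forms are nonzero. If three are proportional, then $a=b=c=0$ and $I_5=0$. If two, but no three, are proportional, then exactly one of $a,b,c$ vanishes and $I_5\ne0$. Four pairwise independent forms can be brought, by rescaling and a change of $(u,v)$, to
$$(u,\;v,\;u+v,\;u+\lambda v),\qquad\text{for which}\qquad I_5=1-\lambda+\lambda^2 .\tag{2.1}$$

Let $D_k=\xi_k\partial_v-\eta_k\partial_u$, so that $D_kx_j=p_{kj}$, and let $\Delta_i=\prod_{k\neq i}D_k$. We claim that, for every linear form $x$,
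$$\Delta_5(x_1x_2x_3x_4\,x)=12\,I_5\,x .\tag{2.2}$$
Both sides are polynomials, and they acquire the same factor when a form is rescaled or $(u,v)$ is changed. So we may assume (2.1). By symmetry in $x_1,\dots,x_4$ and linearity in $x$, we may also take $x=x_1=u$. Then the left side is
$$\big(-\partial_u\partial_v^3+(1+\lambda)\partial_u^2\partial_v^2-\lambda\,\partial_u^3\partial_v\big)\big(u^4v+(1+\lambda)u^3v^2+\lambda u^2v^3\big)=12(1-\lambda+\lambda^2)\,u,$$
as claimed.

Now let $f(u,v)$ be the restriction of the quintic (1.1) to the line. The operator $\Delta_i$ kills $x_j^5$ for $j\neq i$, and takes $x_i^5$ to $120R_ix_i$. Together with (2.2) this gives
$$\boxed{\;\Delta_if=60\,(2R_i-\psi I_i)\,x_i\;}\tag{2.3}$$
for every line. Thus *a line of $\mathcal M_\psi$ on which no coordinate is identically zero satisfies*
$$2R_i=\psi I_i,\qquad i=1,\dots,5.\tag{2.4}$$
*Conversely, if the $x_i$ are pairwise independent and satisfy (2.4), the line lies in $\mathcal M_\psi$.* Indeed, by Lagrange interpolation the $\Delta_i$ are then a basis of the quartic forms in $\partial_u,\partial_v$. So all fourth derivatives of $f$ vanish, and $f=0$.

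### 2.2 Lines that are not stable

Consider a line of $\mathcal M_\psi$ on which $\psi x_1\cdots x_5$ vanishes identically, so that $\sum x_j^5=0$. Given a nonzero $x_i$, apply to this sum the operators $D_k$ belonging to the other nonzero forms. We find that $x_i$ is proportional to one of those forms. If some coordinate is zero, the other four therefore make up two proportional pairs, and the line is one of (1.2).

Now let $\psi\ne0$, let no coordinate be zero, and suppose that $x_1,x_2,x_3$ are proportional. Then $I_4=I_5=0$, so $R_4=R_5=0$ by (2.4). One of $x_4,x_5$ is independent of $x_1$, and it must therefore be proportional to the other. But then $R_1=0$ while $I_1\ne0$, which contradicts (2.4).

Hence, *for $\psi\ne0$, every line of $\mathcal M_\psi$ other than the 375 isolated lines is stable.*

### 2.3 Explicit parametrization

Let $\psi\neq0$, fix pairwise independent forms $y_i$, and write $x_i=t_iy_i$ with $t_i\neq0$. A change of $(u,v)$ which preserves three points is a scalar. So the line determines the $t_i$ up to a common factor, and we may impose $t_1\cdots t_5=2/\psi$. With $T=t_1\cdots t_5$ we have
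$$R_i(x)=T\,t_i^3\,R_i(y),\qquad I_i(x)=T^2t_i^{-2}\,I_i(y).$$
The equations (2.4) therefore become $t_i^5=I_i(y)/R_i(y)$, which is (1.5). Since $R_1\cdots R_5=H^2$, they can be solved if and only if
$$I_1I_2I_3I_4I_5=\frac{32}{\psi^5}\,H^2\tag{2.5}$$
holds at $y$. There are then $5^4$ solutions. They give $5^3$ lines, which $\mathcal G$ permutes simply transitively.

### 2.4 The factorization

We have $I_5=Q_5\overline Q_5$, where
$$Q_5=\omega a-\omega^2b=\omega\,p_{12}p_{34}+\omega^2p_{13}p_{24}$$
and the bar interchanges $\omega$ and $\omega^2$. Define $Q_i$ by adding $i$ to all the indices modulo 5, and put $P=Q_1\cdots Q_5$. Then $I_1\cdots I_5=P\overline P$.

The double transpositions of $\{1,2,3,4\}$ fix $Q_5$, and $(234)$ multiplies it by $\omega$. So $\mathcal A_5$ permutes the $Q_i$ up to constants. As $\mathcal A_5$ has no nontrivial one-dimensional character, it fixes $P$, and likewise $\overline P$. The odd permutation $j\mapsto2j$ takes $Q_i$ to $\overline Q_{2i}$, so it interchanges $P$ and $\overline P$.

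It follows that $G=\frac12(P+\overline P)$ is symmetric and $P-\overline P$ is alternating. The latter is homogeneous of degree four in each form. It vanishes when two forms are proportional, so it is divisible by each $p_{ij}$ and is a constant multiple of $H$. To find the constant, take the forms $(u,\,v,\,2u+v,\,2u+2v,\,u+2v)$, for which
$$Q_1=Q_2=5+\sqrt{-3},\qquad Q_3=Q_5=2\sqrt{-3},\qquad Q_4=\tfrac12(-5+3\sqrt{-3}).$$
Here $P=1200-96\sqrt{-3}$ and $H=-192$. Hence $P-\overline P=\sqrt{-3}\,H$ identically, and
$$P=G+\tfrac12\sqrt{-3}\,H,\qquad I_1I_2I_3I_4I_5=G^2+\tfrac34H^2 .\tag{2.6}$$
With $\varphi$ as in (1.4), *condition (2.5) reads $(G+\varphi H)(G-\varphi H)=0$.*

## 3 The quintic del Pezzo surface

### 3.1 Five points on a line

We use the following standard description; see [10, §2]. The points of $\mathrm{dP}_5$ are the stable quintuples, taken up to rescaling the forms and changing $(u,v)$. If the zeros of three pairwise independent forms are placed at $0,1,\infty$, the zeros of the other two are local coordinates. In particular, representatives $y=(y_1,\dots,y_5)$ can be chosen holomorphically near any point.

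The ten exceptional curves $E_{ij}$ have the reduced equations $p_{ij}=0$. The cross ratio of the four forms other than $y_i$ is a morphism $\lambda_i\colon\mathrm{dP}_5\to\mathbb P^1$, and it is a coordinate on each $E_{ij}$. Any two of the $\lambda_i$ map $\mathrm{dP}_5$ birationally onto $\mathbb P^1\times\mathbb P^1$. The union of the $E_{ij}$ has 15 nodes and belongs to the ample class $-2K$. Finally, $K^2=5$ and the Euler number of $\mathrm{dP}_5$ is 7.

### 3.2 The curves $C_\varphi$

Since $G/H$ is a rational function on $\mathrm{dP}_5$, the curves $C_\varphi$ form a pencil in $|-2K|$, with $C_\infty=\bigcup E_{ij}$. They are connected, being ample, and have arithmetic genus six by adjunction. Even permutations preserve $C_\varphi$, while odd ones take it to $C_{-\varphi}$.

On $E_{12}$ we have $G^2=I_1\cdots I_5$. By §2.1 the factors $I_3,I_4,I_5$ have no zeros there, while $I_1$ and $I_2$ each have simple zeros at the two roots of $1-\lambda+\lambda^2$ and no others. These two points are represented by
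$$y=(u,\;u,\;u+v,\;u+\omega v,\;u+\omega^2v)\tag{3.1}$$
and its conjugate. Each is fixed by $(12)$ and $(345)$, and they are interchanged by $(12)(45)$.

Thus *the pencil has twenty base points, two on each $E_{ij}$, and for $\varphi\neq\infty$ the curve $C_\varphi$ meets $C_\infty$ transversally at these points and nowhere else.* In particular $C_\varphi$ is smooth at the base points. Every component of $C_\varphi$ meets the ample curve $C_\infty$, so it contains a base point, and $C_\varphi$ is reduced.

The pencil contains every $\mathcal A_5$-invariant curve $C$ of class $-2K$, and so it is the Wiman pencil. Indeed, if $C$ contains $E_{12}$, then $C=C_\infty$ by symmetry. Otherwise $C$ cuts on $E_{12}$ a divisor of degree two which is invariant under $(345)$ and $(12)(45)$, and this must consist of the two base points. If $C\neq C_0$, some member of the pencil spanned by $C$ and $C_0$ then contains $E_{12}$. That member is invariant, so it is $C_\infty$.

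### 3.3 The singular members

Blowing up the base points gives a surface of Euler number 27, fibred over $\mathbb P^1$ by the $C_\varphi$. A reduced curve of arithmetic genus $g$ on a smooth surface has Euler number $2-2g+\sum\mu$, where $\mu$ runs over the Milnor numbers of its singular points. Summing over all members of the pencil gives the Zeuthen–Segre formula [11, Example 14.1.5]:
$$27=2\cdot(-10)+\sum\mu,\qquad\text{so}\qquad\sum\mu=47 .$$
We account for this total as follows.

- The curve $C_\infty$ contributes 15.

- For $\varphi^2=-\frac34$ the curves are $P=0$ and $\overline P=0$. Each consists of five fibres, one of each $\lambda_i$, and any two of these fibres meet. A point on $r\ge2$ of them has $\mu\ge(r-1)^2\ge\binom r2$. So each curve contributes at least 10.

- Take the regular pentagon $y_j=u+\zeta^jv$. Its stabilizer in $\mathcal S_5$ is the dihedral group of order ten, which lies in $\mathcal A_5$. So it has twelve images, forming two $\mathcal A_5$-orbits of six. It is an isolated fixed point of $(12345)$, since a Möbius transformation of order five is conjugate to a rotation. This permutation therefore fixes no nonzero cotangent vector there, and the invariant function $G/H$ has a critical point. Since
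$$\sum y_j^5=5(u^5+v^5)=5\prod y_j ,$$
the line $x=y$ lies in $\mathcal M_1$, and so $\varphi^2=\frac{125}4$ by §2. Each of the two curves with $\varphi^2=\frac{125}4$ thus contributes at least 6.

As $15+10+10+6+6=47$, there are no other singularities. Hence *$C_\varphi$ is smooth for $\psi^5\ne0,1,\infty$, and has exactly six nodes for $\psi^5=1$.* This completes part 1 of the theorem.

## 4 The 125:1 cover

In this section $\psi\ne0,\infty$. The stable lines of $\mathbb P^4$ form a bundle over $\mathrm{dP}_5$ with fibre $(\mathbb C^*)^5/\mathbb C^*$. A local choice of $y$ trivializes it by $x_i=t_iy_i$.

### 4.1 The cover is unramified

*The five functions $I_i(y)/R_i(y)$ are holomorphic and nowhere zero along $C_\varphi$.* They are certainly holomorphic away from the base points. At a base point on $E_{12}$, transversality says that $p_{12}$ is a local parameter on $C_\varphi$, and the other $p_{ij}$ are nonzero. So $R_3,R_4,R_5$ do not vanish, while $R_1$ and $R_2$ have simple zeros, which are cancelled by the zeros of $I_1$ and $I_2$. All five functions are therefore holomorphic. By (2.6) their product on $C_\varphi$ is
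$$\frac{G^2+\frac34H^2}{H^2}=\varphi^2+\frac34=\frac{32}{\psi^5}\neq0,$$
so none of them vanishes.

Near any point of $C_\varphi$ we may now take holomorphic fifth roots. Then (1.5) defines 125 disjoint local sections of the bundle over $C_\varphi$, permuted simply transitively by $\mathcal G$. Away from the base points these are all the lines of $\mathcal M_\psi$ over $C_\varphi$, by §2.3. By continuity the sections lie in $\mathcal M_\psi$ at the base points too, and agree on overlaps.

They therefore form a compact curve $\widetilde C_\varphi$ in the Grassmannian, which is an unramified cover of $C_\varphi$ with group $\mathcal G$. It is the closure of its part over $C_\varphi\setminus C_\infty$. So even permutations preserve it, and odd ones take it to $\widetilde C_{-\varphi}$.

### 4.2 The van Geemen lines

It remains to find the stable lines of $\mathcal M_\psi$ on which some Plücker coordinate, say $p_{12}$, vanishes. For these $R_1=0$, so $I_1=0$ by (2.4), and the line lies over a base point. Take this to be (3.1). The coefficients of $uv^4$ and $v^5$ in $f$ give $t_3^5=t_4^5=t_5^5$. Using $\mathcal G$ and a common factor, we may then arrange that $t_3=t_4=t_5=1$, and we find
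$$f=(t_1^5+t_2^5+3-5\psi t_1t_2)\,u^5+(30-5\psi t_1t_2)\,u^2v^3 .$$
This vanishes precisely for the van Geemen lines (1.3). The $\mathcal G$-orbit of such a line is specified by the ordered pair $(t_1^5,t_2^5)$, and by (1.3) and (1.4)
$$\{t_1^5,\,t_2^5\}=\big\{\tfrac{27}2\pm9\sqrt{-3}\,\varphi\big\}.$$
So there are two orbits over the base point. They are interchanged by $(12)$, and they coincide only if $\varphi=0$. One of them is the fibre of $\widetilde C_\varphi$, and hence the other is the fibre of $\widetilde C_{-\varphi}$.

It follows that every stable line of $\mathcal M_\psi$ lies on $\widetilde C_\varphi$ or $\widetilde C_{-\varphi}$. For $\varphi\ne0$ these curves are disjoint, and there are $20\times2\times125=5000$ van Geemen lines. The lines (1.2) are not stable, so they lie on neither compact curve and are indeed isolated. This proves parts 2 and 4.

### 4.3 The cover is connected

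The abelian group $\mathcal G$ permutes the connected components of $\widetilde C_\varphi$ transitively. They therefore share one stabilizer $\mathcal K\subset\mathcal G$, which is normalized by $\mathcal A_5$.

Suppose $\mathcal K$ is trivial. Then each connected component is isomorphic to $C_\varphi$, and meets the Plücker hyperplane $p_{12}=0$ transversally in two points. It is thus a reduced connected curve of degree two and arithmetic genus six, which is impossible.

So $\mathcal K$ contains an element whose exponent vector $n\in\mathbb F_5^5$ is not constant. Choose a 3-cycle $g$ with $gn\neq n$. Then $n-gn$ is a nonzero element of the plane of vectors which have sum zero and are supported on the three indices of $g$. This plane has no $g$-invariant line, because $z^2+z+1$ has no root modulo 5. So $\mathcal K$ contains the whole plane, and with it a difference $e_i-e_j$ of unit vectors. By the action of $\mathcal A_5$ it contains all such differences, and these generate $\mathcal G$.

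Hence *$\widetilde C_\varphi$ is connected.* For $\psi^5\neq1$ it is smooth, with Euler number $125\times(-10)$, and so has genus 626. This completes part 3.

## 5 Special members of the Dwork pencil

### 5.1 The Fermat quintic, $\psi=0$

By §2.2, each nonzero coordinate on a line of $\mathcal M_0$ is proportional to another. Up to permutation, the lines are therefore
$$(u,\,-\zeta^ku,\,t_3v,\,t_4v,\,t_5v),\qquad t_3^5+t_4^5+t_5^5=0 .$$
These are the 50 cones of [2].

### 5.2 The conifold, $\psi^5=1$

We first show that the six-nodal curve $C_\varphi$ is irreducible. The group $\mathcal A_5$ is transitive on the base points. Each component contains one of these, and each of these lies on only one component. So $\mathcal A_5$ is transitive on the components, and the stabilizer of a component contains a 3-cycle. A 5-cycle fixes a node and, having odd order, preserves both branches there. The order of the stabilizer is therefore divisible by 15, which forces it to be all of $\mathcal A_5$.

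The normalization of $C_\varphi$ thus has genus $6-6=0$. The action of $\mathcal A_5$ on this $\mathbb P^1$ is nontrivial, so it is the icosahedral action. The twelve branches at the nodes are fixed by elements of order five. They are the vertices of the icosahedron, and the nodes identify opposite vertices. The twenty base points are the centres of the faces.

The normalization of $\widetilde C_\varphi$ is an unramified cover of $\mathbb P^1$, so it consists of 125 copies of $\mathbb P^1$. This proves part 5.

These components are easily seen in $\mathcal M_1$. By Newton's identities, $\mathcal M_1$ contains the smooth quadric surface $\sum x_j=\sum x_j^2=0$ of [12]. The 250 rulings of its 125 translates under $\mathcal G$ must be the 250 components of $\widetilde C_\varphi\cup\widetilde C_{-\varphi}$.

### 5.3 The five hyperplanes, $\psi=\infty$

Here $\varphi^2=-\frac34$, and $C_\varphi$ is the union of the five curves $Q_i=0$, or of their conjugates. At a general point of the $i$th curve, formula (1.5) gives $t_i=0$. The corresponding lines lie in the hyperplane $x_i=0$.

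## 6 Appendix: the coordinates $(\sigma,\tau)$

To recover the formulas of [1, §2.1], take
$$y=(u,\;v,\;\sigma u+v,\;\sigma u+\tau v,\;u+\tau v).$$
The parameters $\sigma$ and $\tau$ are the cross ratios $\lambda_3$ and $\lambda_5$. They blow down $E_{12},E_{14},E_{24}$ to three points of $\mathbb P^1\times\mathbb P^1$. By §3.2, the image of $C_\varphi$ has a node at each of these points. The definitions give:

| $i$ | $Q_i$ | $R_i$ |
|---|---|---|
| 1 | $\sigma(\sigma\tau+\omega\tau+\omega^2)$ | $\tau^2$ |
| 2 | $\tau(\sigma\tau+\omega\sigma+\omega^2)$ | $\sigma^2$ |
| 3 | $\tau(1+\omega\sigma)$ | $-\sigma^2(1-\tau)(1-\sigma\tau)$ |
| 4 | $\omega\sigma\tau+\omega^2$ | $\sigma^2\tau^2(1-\sigma)(1-\tau)$ |
| 5 | $\sigma(1+\omega\tau)$ | $-\tau^2(1-\sigma)(1-\sigma\tau)$ |

Write $s=\sigma+\tau$ and $q=\sigma\tau$. Multiplying the $Q_i$ and using (2.6), we obtain
$$\begin{aligned}
H/q^2&=q(1-q)(1-s+q),\\
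G/q^2&=(1-q+q^2)s^2-\big(1+\tfrac12q+\tfrac12q^2+q^3\big)s+1-\tfrac52q+5q^2-\tfrac52q^3+q^4 .
\end{aligned}$$
These are the polynomials called $H$ and $G$ in [1], so our $\varphi$ agrees with theirs.

Finally, multiply each $t_i^5=Q_i\overline Q_i/R_i$ by $N=\sigma^2\tau^2(1-\sigma)(1-\tau)(1-\sigma\tau)$. The lines (1.5) become
$$\Big(\alpha(\sigma,\tau)\,u,\;\;\alpha(\tau,\sigma)\,v,\;\;-\tau^{4/5}\beta(\sigma)(\sigma u+v),\;\;\beta(\sigma\tau)(\sigma u+\tau v),\;\;-\sigma^{4/5}\beta(\tau)(u+\tau v)\Big),$$
where
$$\begin{aligned}
\alpha(\sigma,\tau)^5&=\sigma^4(1-\sigma)(1-\tau)(1-\sigma\tau)\big[1-\tau(1+\sigma)+\tau^2(1-\sigma+\sigma^2)\big],\\
\beta(\sigma)^5&=(1-\sigma)(1-\sigma+\sigma^2),
\end{aligned}$$
and the roots are chosen so that the five coefficients have product $2N/\psi$. This is the parametrization of [1].
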